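\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Global regularity for slightly supercritical waves: a short proof]{A short proof of global regularity for the wave equation with slightly supercritical power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo and Haffter showed that, for small $\delta>0$, the equation $\Box u=|u|^{4+\delta}u$ in three space dimensions has global solutions for all data in a given ball of $(\dot H^1\cap\dot H^2)\times H^1$, with a spacetime bound that depends only on the energy. We give a short proof of their theorem, with better bounds. It uses only the energy flux, the classical Morawetz inequality and Strichartz estimates at the energy level.
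\end{abstract}
\maketitle

\section{Introduction}
This note concerns real-valued solutions of the defocusing wave equation in three space dimensions,
\begin{equation}\label{eq:nlw}
\begin{cases}
\Box u=|u|^{p-1}u\,,\\
(u,\partial_tu)(\cdot,0)=(u_0,u_1)\in\cH:=(\dot H^1\cap\dot H^2)\times H^1\,,
\end{cases}
\end{equation}
where $\Box=-\partial_{tt}+\Delta$ and $p=5+\delta$ with $\delta\in[0,1]$. Solutions conserve the energy
\[
E(u):=\int_{\R^3}\frac12|\partial_tu|^2+\frac12|\nabla u|^2+\frac{|u|^{p+1}}{p+1}\dd x\,.
\]
The equation is invariant under the rescaling
\begin{equation}\label{eq:scaling}
u_\lambda(x,t):=\lambda^{\frac2{p-1}}u(\lambda x,\lambda t)\,,\qquad\text{for which}\qquad E(u_\lambda)=\lambda^{-\frac{\delta}{p-1}}E(u)\,,
\end{equation}
so it is energy-critical for $\delta=0$ and supercritical for $\delta>0$. Colombo and Haffter \cite[Theorem 1.1]{CH} proved that on any bounded set of data, global regularity persists for small $\delta>0$. Our aim is to give a simple proof of their theorem, in the following sharper form.

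\begin{theorem}\label{thm:main}
There is a universal constant $C\geq1$, and for every $M_0>0$ there is $\delta_0(M_0)>0$, with the following property. If $\norm{(u_0,u_1)}_\cH\leq M_0$ and $0\leq\delta<\delta_0(M_0)$, then \eqref{eq:nlw} has a global solution $u$, which satisfies
\begin{align}
\sup_{t\in\R}\norm{(u,\partial_tu)(t)}_\cH&\leq\norm{(u_0,u_1)}_\cH\,\exp\big(Ce^{CE(u)^{13/3}}\big)\,,\label{eq:mainSob}\\
\norm{u}_{L^{2(p-1)}(\R^3\times\R)}&\leq Ce^{CE(u)^{13/3}}\,.\label{eq:mainST}
\end{align}
Furthermore, $u$ scatters in $\cH$ in both time directions.
\end{theorem}

In \cite{CH}, both bounds appear with $C'(1+(C'E(u))^{C'E(u)^{352}})$ in place of $Ce^{CE(u)^{13/3}}$. For $C'=Ce^C$ the former quantity dominates the latter, as one sees by treating $E(u)\leq1$ and $E(u)\geq1$ separately. Theorem~\ref{thm:main} therefore contains the full statement of \cite{CH}.

For $p=5$, global regularity is due to Struwe \cite{Struwe} for radial data and to Grillakis \cite{Grillakis} in general. In the radial case, a spacetime bound follows quickly from the Morawetz inequality \cite{GSV}. Without symmetry, a bound in terms of the energy was obtained by Bahouri and G\'erard \cite{BG} and by Nakanishi \cite{Nakanishi}, and Tao \cite{Tao} proved the explicit estimate $\norm{u}_{L^4L^{12}}\leq C(1+E(u))^{CE(u)^{105/2}}$. Roy \cite{Roy} adapted Tao's argument to a $\log\log$-supercritical equation and removed its induction on energy, and \cite{CH} builds on these two papers. Dodson \cite{Dodson} found a shorter argument for $p=5$, based on an interaction Morawetz estimate, but his bound also depends on a priori bounds in $L^2\times\dot H^{-1}$ and $\dot H^2\times\dot H^1$.

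As in \cite{Roy,CH}, the main task is an estimate on arbitrarily long time intervals in which the supremum of the solution enters only weakly.

\begin{theorem}[A priori spacetime bound]\label{thm:spacetime}
There is a universal constant $C\geq1$ with the following property. Let $\delta\in[0,1]$, let $J$ be a compact interval, and let $(u,\partial_tu)\in C(J,\cH)$ solve the equation in \eqref{eq:nlw}. If $|u|\leq M$ on $\R^3\times J$ for some $M>0$, then
\begin{equation}\label{eq:apriori}
\norm{|u|^{p-1}}_{L^1(J,L^3)}+\norm{|u|^{p-1}}_{L^2(\R^3\times J)}\leq C\exp\Big(C\big(E(u)M^{\delta/2}\big)^{13/3}\Big)\,.
\end{equation}
\end{theorem}

\begin{remark}
In contrast with \cite[Theorem 1.2]{CH}, no critical Sobolev norm appears in \eqref{eq:apriori}, and $\delta$ need not be small. For $\delta=0$ we obtain $\norm{u}_{L^4L^{12}}\leq Ce^{CE(u)^{13/3}}$, which improves the bound of \cite{Tao}. No large-data result for the critical equation is used in the proof.
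\end{remark}

The scaling-invariant quantity $E(u)M^{\delta/2}$ is taken from \cite{CH}, and so is the continuity argument that leads from Theorem~\ref{thm:spacetime} to Theorem~\ref{thm:main}: for small $\delta$, the factor $M^{\delta/2}$ stays bounded.

To prove Theorem~\ref{thm:spacetime}, we rescale to $M=1$ and work on a time interval where the free evolution of the data is small. We cut a backward wave cone into consecutive layers $J_1,J_2,\dots$, numbered towards the past, on each of which the nonlinearity has a fixed small $L^1L^2$ norm. On $J_j$, the free wave and the forcing from $J_j\cup J_{j+1}$ are too small to account for this norm. The forcing from earlier times produces a wave of amplitude $O(|J_{j+1}|^{-1/2})$, and such a wave can account for it only if $u$ carries enough potential energy. This gives
\begin{equation}\label{eq:idea}
|J_{j+1}|\lesssim E(u)^{5/3}\int_{J_j}P(t)^{1/2}\dd t\,,
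\end{equation}
where $P(t)$ is the integral of $|u|^{p+1}$ over the section of the cone at time $t$. Dividing by the time to the vertex and summing, we find the logarithm of the height of the cone on the left, and on the right a quantity that the Morawetz inequality controls. Hence the nonlinearity is small near the top of every such cone. Covering a time slab by cones then finishes the proof.

Several of these ideas come from earlier work. The bound on the contribution of the remote past (Lemma~\ref{lem:remote}) and the use of the free evolutions from both endpoints are due to Tao \cite{Tao}; the splitting into recent and remote past is also central in \cite{Dodson}. Summing over a chain of intervals against a Morawetz weight goes back to Bourgain \cite{Bourgain} and, inside wave cones, to Nakanishi \cite{Nakanishi}. If one replaces $P$ by the total energy, \eqref{eq:idea} becomes a version of the non-lacunarity lemma of \cite{Tao}. The new point is to keep $P$ in that inequality. Together with the covering argument, this makes unnecessary the inverse Sobolev inequality, the mass concentration, the decay of the potential energy at fixed times and the selection of a smallest scale, all of which are used in \cite{Tao,CH}.

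\section{Preliminaries}\label{sec:prelim}
The facts recalled here are classical; see for instance \cite{ShatahStruwe,Sogge}. We write $A\lesssim B$ if $A\leq CB$ for a universal constant $C$, which in particular does not depend on $\delta\in[0,1]$.

\subsection{Local theory}
We use the norm $\norm{(f,g)}_\cH^2:=\norm{\nabla f}_{H^1}^2+\norm{g}_{H^1}^2$, which is preserved by the free wave group $U(t)$. An equivalent norm would only change the constants in Theorem~\ref{thm:main}. By the Sobolev and H\"older inequalities,
\begin{equation}\label{eq:sob}
\norm{f}_{L^6}+\norm{\nabla f}_{L^6}+\norm{f}_{L^\infty}\leq C_S\norm{\nabla f}_{H^1}\,,\qquad
\norm{|f|^{p-1}f}_{H^1}\lesssim\norm{|f|^{p-1}}_{L^3}\norm{\nabla f}_{H^1}\,.
\end{equation}
Likewise, $f\mapsto|f|^{p-1}f$ is Lipschitz from bounded subsets of $\dot H^1\cap\dot H^2$ to $H^1$. By the contraction principle, \eqref{eq:nlw} thus has a unique maximal solution with $(u,\partial_tu)$ continuous in $\cH$. It depends continuously on the data, and it can be continued as long as its $\cH$ norm stays bounded. All solutions below belong to this class.

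\subsection{Energy flux and Morawetz inequality}
Let $u$ be a solution on $[0,T]$. For all $x,y\in\R^3$ and $t\in[0,T]$,
\begin{align}
\int_{|\xi|\leq t}|u(x+\xi,t-|\xi|)|^{p+1}\dd\xi&\lesssim E(u)\,,\label{eq:flux}\\
\int_0^T\!\!\int_{\R^3}\frac{|u(x,t)|^{p+1}}{|x-y|}\dd x\dd t&\lesssim E(u)\,.\label{eq:morawetz}
\end{align}
Indeed, if $e$ is the energy density, the flux bound \eqref{eq:flux} follows by integrating
\[
\frac{\mathrm d}{\mathrm ds}\int_{B(x,t-s)}e(\cdot,s)=\int_{\partial B(x,t-s)}(\partial_tu\,\partial_\nu u-e)(\cdot,s)\leq-\int_{\partial B(x,t-s)}\frac{|u(\cdot,s)|^{p+1}}{p+1}
\]
over $s\in[0,t]$. The inequality \eqref{eq:morawetz} of Morawetz \cite{Morawetz} follows from Hardy's inequality and the identity
\[
-\frac{\mathrm d}{\mathrm dt}\int\partial_tu\Big(\partial_ru+\frac ur\Big)\dd x=\int\frac{|\nabla u|^2-|\partial_ru|^2}{r}\dd x+\frac{p-1}{p+1}\int\frac{|u|^{p+1}}{r}\dd x+2\pi u(y,t)^2\,,
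\]
where $r=|x-y|$. These computations are valid for data in $C_c^\infty$, whose solutions are $C^2$ and compactly supported in space. The two inequalities extend to data in $\cH$ by continuous dependence and Fatou's lemma.

\subsection{Strichartz estimates}
The solution of $(\partial_{tt}-\Delta)v=F$ with zero data at time $s$ is given for $t\geq s$ by
\begin{equation}\label{eq:kirchhoff}
v(x,t)=\frac1{4\pi}\int_{|\xi|\leq t-s}F(x+\xi,t-|\xi|)\frac{\mathrm d\xi}{|\xi|}\,.
\end{equation}
There is a universal $C_0\geq1$ such that, for $(q,r)\in\{(4,12),(5,10),(8,8)\}$, this function $v$ and every free wave $h$ satisfy
\begin{equation}\label{eq:strichartz}
\norm{v}_{L^q([s,T],L^r)}\leq C_0\norm{F}_{L^1([s,T],L^2)}\,,\qquad\norm{h}_{L^q(\R,L^r)}\leq C_0\norm{\nabla_{x,t}h(s)}_{L^2}\,;
\end{equation}
see \cite{GV}. Given a solution $u$ on $[0,T]$ and $s\in[0,T]$, let $h_s$ be the free wave with the same Cauchy data as $u$ at time $s$, and let $v_s$ be the function \eqref{eq:kirchhoff} with $F=|u|^p$. Since the kernel is positive, Duhamel's formula gives
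\begin{equation}\label{eq:duhamel}
|u|\leq|h_s|+v_s\qquad\text{on }\R^3\times[s,T]\,.
\end{equation}

\subsection{Localization to wave cones}
For $\Omega\subseteq\R^3\times[0,T]$ we set
\[
\norm{f}_{X(\Omega)}:=\norm{f\mathbf 1_\Omega}_{L^5_tL^{10}_x}\,,\qquad N(\Omega):=\norm{|u|^p\mathbf 1_\Omega}_{L^1_tL^2_x}\,.
\]
The quantity $N(\Omega)$ is finite, and it is additive when $\Omega$ is cut at a fixed time. For an interval $J\subseteq[0,T]$ and a point $(y,\tau)\in\R^3\times\R$, we define the slab and the truncated backward cone
\[
S_J:=\R^3\times J\,,\qquad K_J=K_J(y,\tau):=\{(x,t)\in S_J:|x-y|\leq\tau-t\}\,.
\]
The vertex time $\tau$ may exceed $T$. If $J=[s,s']$, formula \eqref{eq:kirchhoff} shows that the values of $v_s$ on $K_J$ do not change when $|u|^p$ is replaced by $|u|^p\mathbf 1_{K_J}$. Hence, by \eqref{eq:strichartz},
\begin{equation}\label{eq:local}
\norm{v_s}_{X(K_{[s,s']})}\leq C_0N(K_{[s,s']})\,.
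\end{equation}

\subsection{Normalization and choice of constants}
Throughout Sections~\ref{sec:cones} and~\ref{sec:slabs}, $u$ is a solution on $[0,T]$ with
\begin{equation}\label{eq:normal}
|u|\leq1\qquad\text{and}\qquad E(u)\leq E\,,\quad\text{where }E\geq1\,.
\end{equation}
In particular $|u|^p\leq|u|^5$, so that $N(\Omega)\leq\norm{u}_{X(\Omega)}^5$. We also fix, once and for all, a universal constant $\eta\in(0,1)$ such that
\begin{equation}\label{eq:eta}
(6C_0)^5\eta^4\leq\tfrac12\,.
\end{equation}

\section{Smallness of the nonlinearity in backward wave cones}\label{sec:cones}
In this section we show that if the free wave $h_0$ is small on an interval, then the nonlinearity is small in every cone of a definite relative size at the end of that interval.

\begin{prop}[Smallness in cones]\label{prop:cone}
There is a universal constant $C_1\geq 1$ such that the following holds with $\Lambda:=\lceil e^{C_1E^{13/3}}\rceil$. Let $I=[a,b]\subseteq[0,T]$ satisfy $\norm{h_0}_{X(S_I)}\leq\eta$, and let $0<\rho\leq|I|/\Lambda$. Then
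\[
N\big(K_{[b-\rho,b]}(y,b+\rho)\big)\leq\eta\qquad\text{for every }y\in\R^3\,.
\]
\end{prop}

We begin with Tao's estimate \cite[Section 4]{Tao} for the part of the Duhamel integral that comes from times before $s$.

\begin{lemma}[Contribution of the remote past]\label{lem:remote}
For $0\leq s<t\leq T$ and $x\in\R^3$,
\[
v_0(x,t)-v_s(x,t)\lesssim E^{5/6}(t-s)^{-1/2}\,.
\]
\end{lemma}
\begin{proof}
Since $|u|\leq1$ and $p\geq5$, we have $|u|^{6p/5}\leq|u|^{p+1}$. By H\"older's inequality and \eqref{eq:flux},
\[
\int_{t-s\leq|\xi|\leq t}|u(x+\xi,t-|\xi|)|^p\frac{\mathrm d\xi}{|\xi|}\lesssim E^{5/6}\Big(\int_{|\xi|\geq t-s}\frac{\mathrm d\xi}{|\xi|^6}\Big)^{1/6}\lesssim E^{5/6}(t-s)^{-1/2}\,.\qedhere
\]
\end{proof}

The next lemma is the inequality \eqref{eq:idea}. We fix a vertex $(y,\tau)$ and write
\[
P(t):=\int_{|x-y|\leq\tau-t}|u(x,t)|^{p+1}\dd x\,.
\]

\begin{lemma}[Lower bound on the integrated potential energy]\label{lem:key}
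Let $J_-=[s,s']$ and $J=[s',s'']$, where $0\leq s<s'<s''\leq T$. Assume that
\[
\norm{h_0}_{X(K_J)}\leq\eta\,,\qquad N(K_{J_-})\leq\eta\,,\qquad N(K_J)=\eta\,.
\]
Then
\[
|J_-|\lesssim E^{5/3}\int_JP(t)^{1/2}\dd t\,.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:duhamel} and Lemma~\ref{lem:remote}, on $K_J$ we have
\[
|u|\leq w+\mu\,,\qquad\text{where}\quad w:=|h_0|+v_s\quad\text{and}\quad\mu:=CE^{5/6}|J_-|^{-1/2}\,.
\]
By \eqref{eq:local}, $\norm{w}_{X(K_J)}\leq\eta+C_0N(K_{J_-\cup J})\leq3C_0\eta$. At points where $w\geq\mu$, we use $|u|^p\leq|u|^5\leq(2w)^5$. At the other points $|u|\leq2\mu$, and we use $|u|^p\leq u^2|u|^{\frac{p+1}2}$, which holds because $|u|\leq1$. In either case,
\[
|u|^p\leq(2w)^5+4\mu^2|u|^{\frac{p+1}2}\qquad\text{on }K_J\,.
\]
Taking the $L^1_tL^2_x$ norm over $K_J$ gives
\[
\eta\leq(6C_0\eta)^5+4\mu^2\int_JP(t)^{1/2}\dd t\,.
\]
The first term on the right is at most $\eta/2$ by \eqref{eq:eta}, and the claim follows from the definition of $\mu$.
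\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Let $\tau:=b+\rho$, consider the cone with vertex $(y,\tau)$, and suppose that $N(K_{[b-\rho,b]})>\eta$. Choose times $b=t_0>t_1>\dots>t_n=a$ such that the intervals $J_j:=[t_j,t_{j-1}]$ satisfy
\[
N(K_{J_j})=\eta\quad\text{for }1\leq j<n\,,\qquad N(K_{J_n})\leq\eta\,.
\]
By our assumption, $n\geq2$ and $t_1>b-\rho$. Set $r_j:=\tau-t_j$, so that $r_0=\rho$, $r_1<2\rho$ and $r_n>\Lambda\rho$. Then
\begin{equation}\label{eq:L}
L:=\int_I\frac{\mathrm dt}{\tau-t}=\log\frac{r_n}{r_0}>\log\Lambda\geq C_1E^{13/3}\,.
\end{equation}
For $1\leq j<n$, we apply Lemma~\ref{lem:key} with $J=J_j$ and $J_-=J_{j+1}$. Since $r_{j+1}=r_j+|J_{j+1}|$ and $\tau-t\leq r_j$ on $J_j$, we obtain
\[
\log\frac{r_{j+1}}{r_j}\leq\frac{|J_{j+1}|}{r_j}\lesssim E^{5/3}\int_{J_j}\frac{P(t)^{1/2}}{\tau-t}\dd t\,.
\]
Inside the cone we have $|x-y|\leq\tau-t$, so \eqref{eq:morawetz} gives $\int_I\frac{P(t)}{\tau-t}\dd t\lesssim E$. Summing over $j$ and using the Cauchy--Schwarz inequality, we find
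\[
L\leq\log2+CE^{5/3}\Big(\int_I\frac{P(t)}{\tau-t}\dd t\Big)^{1/2}L^{1/2}\leq\log2+C'E^{13/6}L^{1/2}\,.
\]
As $E\geq1$, it follows that $L\lesssim E^{13/3}$, with a constant independent of $C_1$. This contradicts \eqref{eq:L} if $C_1$ is large enough.
\end{proof}

\section{Spacetime norm bound on a slab}\label{sec:slabs}
We now pass from cones to the whole space. In a cone where the nonlinearity is small, it is controlled by a free wave, and the contributions of a free wave to different cones can be summed.

\begin{lemma}[From cones to slabs]\label{lem:slab}
Let $J=[b-\rho,b]\subseteq[0,T]$ with $\rho>0$, and set $\Omega_y:=K_J(y,b+\rho)$. If $N(\Omega_y)\leq\eta$ for every $y\in\rho\mathbb Z^3$, then $N(S_J)\lesssim E^5$.
\end{lemma}
\begin{proof}
Write $h:=h_{b-\rho}$, $v:=v_{b-\rho}$ and $N_y:=N(\Omega_y)$. By \eqref{eq:duhamel} and \eqref{eq:local},
\[
N_y\leq\norm{u}_{X(\Omega_y)}^5\leq32\norm{h}_{X(\Omega_y)}^5+(2C_0N_y)^5\,.
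\]
The last term is at most $N_y/2$ by \eqref{eq:eta}, so $N_y\lesssim\norm{h}_{X(\Omega_y)}^5$.

The section $B_y(t)$ of $\Omega_y$ at time $t\in J$ is a ball with center $y$ and radius between $\rho$ and $2\rho$. As $y$ runs over $\rho\mathbb Z^3$, these balls cover $\R^3$, and each point lies in at most $5^3$ of them. The covering property, \eqref{eq:local} and $N_y\leq1$ give
\[
\norm{v}_{X(S_J)}^5\leq\sum_y\int_J\norm{v(t)^5}_{L^2(B_y(t))}\dd t=\sum_y\norm{v}_{X(\Omega_y)}^5\lesssim\sum_yN_y^5\leq\sum_yN_y^2\,.
\]
By Minkowski's inequality and the bounded overlap,
\[
\sum_yN_y^2\lesssim\sum_y\Big(\int_J\norm{h(t)^5}_{L^2(B_y(t))}\dd t\Big)^2\leq\Big(\int_J\Big(\sum_y\norm{h(t)^5}_{L^2(B_y(t))}^2\Big)^{1/2}\dd t\Big)^2\lesssim\norm{h}_{X(S_J)}^{10}\,.
\]
Finally, $\norm{h}_{X(S_J)}\lesssim E^{1/2}$ by \eqref{eq:strichartz}, and therefore
\[
N(S_J)\leq\norm{u}_{X(S_J)}^5\lesssim\norm{h}_{X(S_J)}^5+\norm{v}_{X(S_J)}^5\lesssim E^5\,.\qedhere
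\]
\end{proof}

\section{Proof of Theorem~\ref{thm:spacetime}}
\begin{proof}[Proof of Theorem~\ref{thm:spacetime}]
The left-hand side of \eqref{eq:apriori} is invariant under \eqref{eq:scaling}. For $\lambda=M^{-\frac{p-1}2}$ we have $|u_\lambda|\leq1$ and $E(u_\lambda)=E(u)M^{\delta/2}$. We may therefore assume that $J=[0,T]$ and that \eqref{eq:normal} holds, with $E$ the maximum of $1$ and the rescaled energy. It suffices to bound the left-hand side of \eqref{eq:apriori} by $Ce^{CE^{13/3}}$.

By \eqref{eq:strichartz}, $\norm{h_0}_{X(S_J)}^5+\norm{h_T}_{X(S_J)}^5\lesssim E^{5/2}$. We can thus split $J$ into $O(E^{5/2})$ intervals $I$ with
\[
\norm{h_0}_{X(S_I)}\leq\eta\qquad\text{and}\qquad\norm{h_T}_{X(S_I)}\leq\eta\,.
\]
Fix such an interval $I$, with left endpoint $a$, and divide its right half into $\Lambda$ intervals of length $\rho:=|I|/(2\Lambda)$. If $[b-\rho,b]$ is one of them, then $b-a\geq|I|/2=\Lambda\rho$. Hence Proposition~\ref{prop:cone} applies on $[a,b]$, and Lemma~\ref{lem:slab} gives $N(S_{[b-\rho,b]})\lesssim E^5$. The left half of $I$ is handled by the same argument for the solution $u(x,T-t)$, whose free evolution from time $0$ is $h_T(x,T-t)$. Adding up all the pieces, we get
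\[
N(S_J)\lesssim E^{15/2}\Lambda\,.
\]
By \eqref{eq:duhamel} with $s=0$ and \eqref{eq:strichartz}, the same bound holds for $\norm{u}_{L^4(J,L^{12})}$ and $\norm{u}_{L^8(S_J)}$. Since $|u|^{p-1}\leq u^4$, we conclude that
\[
\norm{|u|^{p-1}}_{L^1(J,L^3)}+\norm{|u|^{p-1}}_{L^2(S_J)}\leq\norm{u}_{L^4(J,L^{12})}^4+\norm{u}_{L^8(S_J)}^4\lesssim E^{30}\Lambda^4\leq Ce^{CE^{13/3}}\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
It remains to propagate the $\cH$ norm and to choose $\delta_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be the maximal solution, let $T_+$ be its forward existence time, and set $Z(t):=\norm{(u,\partial_tu)(t)}_\cH$.

\smallskip
\textit{Step 1: There is a universal $C\geq1$ such that, with $\Phi(\sigma):=Ce^{C\sigma^{13/3}}$, the following holds. If $T<T_+$, $|u|\leq M$ on $\R^3\times[0,T]$ and $M^\delta\leq2$, then}
\begin{equation}\label{eq:Z}
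Z(t)\leq Z(0)\,e^{\Phi(E(u))}\qquad\text{for }t\in[0,T]\,.
\end{equation}
Indeed, by Duhamel's formula in $\cH$ and \eqref{eq:sob},
\[
Z(t)\leq Z(0)+C\int_0^t\norm{|u(s)|^{p-1}}_{L^3}\,Z(s)\dd s\,,
\]
so \eqref{eq:Z} follows from Gronwall's inequality and Theorem~\ref{thm:spacetime}.

\smallskip
\textit{Step 2: Choice of $\delta_0$ and global existence.}
By \eqref{eq:sob}, for every $\delta\in[0,1]$ we have $E(u)\leq E_0:=M_0^2+(1+C_SM_0)^7$. We define
\[
M:=2+2C_SM_0\,e^{\Phi(E_0)}\,,\qquad\delta_0:=\frac{\log2}{\log M}\in(0,1]\,.
\]
Both depend only on $M_0$. Let $\delta<\delta_0$, so that $M^\delta\leq2$. The function $t\mapsto\norm{u(t)}_{L^\infty}$ is continuous and is at most $M/2$ at $t=0$. If it reached the value $M$ at a first time $T<T_+$, then \eqref{eq:sob} and \eqref{eq:Z} would give $M\leq C_SZ(T)\leq M/2$, which is absurd. Thus $|u|\leq M$ and \eqref{eq:Z} hold on all of $[0,T_+)$, and the continuation criterion gives $T_+=\infty$. Reversing time, we obtain a global solution that satisfies \eqref{eq:mainSob} and $|u|\leq M$ everywhere.

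\smallskip
\textit{Step 3: Spacetime bound and scattering.}
We apply Theorem~\ref{thm:spacetime} on $[-T,T]$ and let $T\to\infty$. Since $M^\delta\leq2$, this gives
\[
\norm{|u|^{p-1}}_{L^1(\R,L^3)}+\norm{u}_{L^{2(p-1)}(\R^3\times\R)}^{p-1}\leq Ce^{CE(u)^{13/3}}\,.
\]
The right-hand side is at least $1$, so \eqref{eq:mainST} follows. By \eqref{eq:sob} and \eqref{eq:mainSob}, we also have $|u|^{p-1}u\in L^1(\R,H^1)$. Consequently
\[
U(-t)(u,\partial_tu)(t)=(u_0,u_1)-\int_0^tU(-s)\big(0,|u|^{p-1}u(s)\big)\dd s
\]
converges in $\cH$ as $t\to\pm\infty$, that is, $u$ scatters.
\end{proof}

\end{document}
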